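\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\WD}{WD}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fkm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

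\begin{document}
\title[Compatible systems of lisse sheaves]{A short proof of Shimizu's theorem on compatible systems of lisse sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimizu proved that certain $\ell$-adic lisse sheaves on a smooth scheme over the integers of a totally real field belong to compatible systems.
He adapted the method of Wiesend and Drinfeld to glue the sheaves on curves supplied by Lafforgue and by Barnet-Lamb, Gee, Geraghty, and Taylor.
We give a shorter proof from the same inputs, in which the required representation is obtained from an inverse limit of finite groups.
The proof also applies to regular schemes.
\end{abstract}

\maketitle

\section{Introduction}

Deligne's companion conjecture (Conjecture~1.2.10 of \cite{De}) concerns an irreducible lisse $\ell$-adic sheaf $\calE$ with determinant of finite order on a normal variety over a finite field.
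It predicts that the \emph{Frobenius polynomials} $\det(1-\Frob_xt,\calE_{\bar x})$ are also those of a lisse $\ell'$-adic sheaf, for every prime $\ell'$ other than the characteristic.
This is a theorem of L.~Lafforgue for curves (\cite{La}) and of Drinfeld for smooth varieties (\cite{Dr}); see \cite{Ca} for a survey.

In \cite{Sh}, Shimizu studies the same question on an \emph{arithmetic scheme}, by which we mean an integral scheme $X$ that is flat and of finite type over $\Z$.
Let $E$ be a number field and $\lambda$ a prime of $E$ whose residue characteristic $\ell$ is invertible on $X$.
We say that a lisse $E_\lambda$-sheaf on $X$ with Frobenius polynomials in $E[t]$ \emph{has companions} if, for every prime $\lambda'$ of $E$, of residue characteristic $\ell'$, some lisse $\overline{E}_{\lambda'}$-sheaf on $X[\ell'^{-1}]$ has the same polynomials at all closed points of $X[\ell'^{-1}]$.

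\begin{conj}[see Conjecture~1.2 of \cite{Sh}]
If $X$ is regular, every irreducible lisse $E_\lambda$-sheaf on $X$ that is de Rham at $\ell$ and has Frobenius polynomials in $E[t]$ has companions.
\end{conj}

Shimizu's main theorem in this direction is the following. Our purpose is to give it a simpler proof.

\begin{thm}[Theorem~1.3 of \cite{Sh}]\label{thm:main}
Let $K$ be a totally real field in which $\ell$ is unramified, and let $X$ be an arithmetic scheme smooth over $\calO_K[\ell^{-1}]$.
Assume that $X_K$ is geometrically irreducible and has a point at every real place of $K$, and that $X$ extends to an irreducible smooth $\calO_K$-scheme none of whose fibers above $\ell$ is empty.
Let $\calE$ be the lisse sheaf given by $\rho\colon\pi_1(X)\to\GL_r(E_\lambda)$, and assume the following.
\begin{enumerate}
\item[(i)] The Frobenius polynomials of $\calE$ lie in $E[t]$.
\item[(ii)] If $L$ is totally real and unramified at $\ell$ and $\alpha\in X(L)$, then $\alpha^\ast\rho$ is crystalline at the places above $\ell$, and its $\tau$-Hodge--Tate numbers are distinct and lie in $[0,\ell-2]$ for every $\tau\colon L\hookrightarrow\overline{E}_\lambda$.
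\item[(iii)] $\rho$ preserves a symplectic (resp.\ orthogonal) form up to a multiplier whose restriction to $\pi_1(X_K)$ comes from a totally odd (resp.\ totally even) character of $\Gal(\overline{K}/K)$.
\item[(iv)] The reduction $\overline{\rho}$ is absolutely irreducible on $\pi_1(X[\zeta_\ell])$, the kernel of the mod $\ell$ cyclotomic character.
\item[(v)] $\ell\geq 2(r+1)$.
\end{enumerate}
Then $\calE$ has companions.
\end{thm}

Shimizu also gives a version under a potential diagonalizability hypothesis and a version over CM fields (Theorems~4.1 and~4.2 of \cite{Sh}).
We prove both, with smoothness weakened to regularity; see Remark~\ref{rem:pd} and Theorem~\ref{thm:CM}.

Companions exist on curves over finite fields by \cite{La}, and on suitable totally real curves by the work of Barnet-Lamb, Gee, Geraghty, and Taylor (\cite{BLGGT}).
The problem is to glue them.
Shimizu follows Drinfeld, whose method goes back to Wiesend (\cite{Wi}, \cite{KS1}), and proceeds in three stages.
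First, an induction along a chain of elementary fibrations, using the schemes that classify tame torsors, produces a dense open subscheme $U$ and a virtually pro-$\ell'$ quotient of $\pi_1(U)$ that controls the polynomials modulo all powers of $\lambda'$ at once.
Second, a Frattini argument and a finiteness lemma of Faltings yield a sheaf on $U$.
Third, this sheaf is extended to $X$ by Drinfeld's result on specialization of ramification.

Our argument needs neither a common $U$ nor such a quotient.
To state its outcome we need some terminology.
A \emph{horizontal curve} on $X$ is a morphism $\varphi\colon C\to X$, where $C$ is a nonempty open subscheme of $\Spec\calO_L$ for a number field $L$.
It is \emph{totally real} if $L$ is.
A family of horizontal curves is \emph{dense} if, given finitely many nonempty open sets $\Omega_j\subset X(\calO_{k_j})$, where each $k_j$ is a finite extension of some $\Q_{p_j}$, it has a member such that $\varphi(C(\calO_{k_j}))$ meets $\Omega_j$ for every $j$.

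Let $M$ be a finite extension of $\Q_{\ell'}$.
A \emph{polynomial map} $f$ on $X$ assigns to each closed point $x$ a polynomial $f_x=\prod_{i=1}^r(1-\alpha_it)\in M[t]$ of degree $r$.
To a point with values in the degree $d$ extension of the residue field of $x$ it assigns $\prod_i(1-\alpha_i^dt)$, so that $f$ can be pulled back.
We call $f$ \emph{lisse on} an $X$-scheme if its pullback consists of the Frobenius polynomials of a lisse $M$-sheaf.

\begin{thm}\label{thm:glue}
Let $X$ be a regular arithmetic scheme on which $\ell'$ is invertible.
A polynomial map is lisse on $X$ provided that it is lisse on
\begin{enumerate}
\item[(i)] every member of some dense family of horizontal curves, and
\item[(ii)] every smooth affine curve over a finite field mapping to $X$.
\end{enumerate}
\end{thm}

By a theorem of Moret-Bailly, totally real curves are dense when $X_K$ is geometrically irreducible and has points at all real places.
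So Theorem~\ref{thm:glue} contains Theorem~1.4 of \cite{Sh}.

The proof has two steps. Let $\Gamma$ be the absolute Galois group of the function field of $X$.
We first join the generic point of $X$ to an algebraic point by a single curve.
This shows that, modulo any one power of the maximal ideal of $\calO_M$, the map $f$ becomes trivial on a covering of some open subscheme.
Next, a horizontal curve gives a subgroup of a finite quotient of $\Gamma\times\GL_r(\calO_M)$.
We take an inverse limit $H$ of such subgroups.
By the first step the kernel of $H\to\Gamma$ is unipotent, so the semisimplification of $H\to\GL_r(M)$ is a representation of $\Gamma$.
Density makes it unramified, with the correct Frobenius polynomial, at $p$-adic integral points of $X$, and purity of the branch locus finishes the proof.

Several ideas are taken from earlier work.
Proposition~\ref{prop:trivial} is a weak form of Lemma~3.1 of \cite{Dr}, and its use of Grothendieck's specialization theorem is due to Wiesend.
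The closest relative of the limit argument is Section~4 of \cite{Dr}, which Drinfeld attributes to Kerz.
A unipotent normal subgroup is discarded there too, but the group carrying the representation is constructed beforehand.
Lemma~\ref{lem:ram} is a version of Proposition~4.1 of \cite{KS2} and Corollary~5.2 of \cite{Dr}; its proof borrows the quotient by inertia from the former and the use of a tangent direction from the latter.
The use of Moret-Bailly's theorem in this problem, and the plan for deducing Theorem~\ref{thm:main} from a gluing theorem, are Shimizu's.
No gluing or approximation result of these papers is used.

Section~\ref{sec:arcs} treats $p$-adic points and the density of totally real curves.
Theorem~\ref{thm:glue} is proved in Section~\ref{sec:glue}, and the theorems on companions in Section~\ref{sec:main}.

\textbf{Notation.}
We write $G_k$ for the absolute Galois group of a field $k$ and $\kappa(x)$ for the residue field of a point $x$.
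A \emph{local field} is a finite extension of some $\Q_p$.
Frobenius elements are geometric, homomorphisms of topological groups are continuous, and base points are suppressed.
For a normal arithmetic scheme $X$, the function field is denoted by $F$ and $\Gamma=G_F$; the fundamental group of any nonempty open subscheme is a quotient of $\Gamma$.
Results of \cite{Sh} are numbered as in the arXiv version.

\section{Arcs and totally real curves via the theorem of Moret-Bailly}\label{sec:arcs}

We need only the totally split case of Moret-Bailly's theorem.

\begin{thm}[Th\'eor\`eme~1.3 of \cite{MB}]\label{thm:MB}
Let $V$ be a smooth geometrically irreducible affine variety over a number field $K$.
For each $v$ in a finite set $\Sigma$ of places of $K$, let $\Omega_v\subset V(K_v)$ be nonempty and open.
Then there are a finite extension $L/K$ in which every $v\in\Sigma$ splits completely and a point of $V(L)$ that is sent into $\Omega_v$ by every $K$-embedding $L\hookrightarrow K_v$ with $v\in\Sigma$.
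\end{thm}

We also use two standard facts about a smooth irreducible variety $V$ over a number field embedded in $k$, where $k$ is a local field or $\R$.
\begin{enumerate}
\item[(A)] The points of $V(k)$ lying over the generic point of $V$ are dense. Indeed, \'etale coordinates identify $V(k)$ locally with an open subset of $k^d$, and algebraically independent tuples are dense in $k^d$.
\item[(B)] Given a homomorphism from $\pi_1(V)$ to a finite group $G$, the conjugacy class of the homomorphism $G_k\to G$ induced by a point of $V(k)$ is a locally constant function of the point. This is Krasner's lemma.
\end{enumerate}

\begin{defn}
An \emph{arc} on an arithmetic scheme $X$ is a point $\gamma\in X(\calO_k)$, where $k$ is a local field.
Its reduction, a point with values in the residue field of $k$, is denoted by $\bar\gamma$.
The arc is \emph{generic} if it maps $\Spec k$ to the generic point of $X$.
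It then induces a conjugacy class of homomorphisms $G_k\to\Gamma$, and we fix a representative $\gamma_\ast$.
\end{defn}

The map $X(\calO_k)\to X(k)$ is a local homeomorphism, so (A) and (B) apply to arcs.

\begin{lem}\label{lem:arc}
Let $y$ be a regular closed point of an arithmetic scheme $Y$, and let $u\in\fkm_y\setminus\fkm_y^2$.
There is a generic arc through $y$, with residue field $\kappa(y)$, along which $u$ is a uniformizer.
\end{lem}

\begin{proof}
Let $B=\calO_{Y,y}$ and let $p$ be its residue characteristic.
If $\dim B\geq2$, prime avoidance gives $z\in\fkm_y$ outside $(u)+\fkm_y^2$ and outside the finitely many height one primes containing $p$.
Then $B/(z)$ is regular, $u$ is part of a regular system of parameters in it, and $p\neq0$ in it.
Repeating this, we reach a discrete valuation ring of characteristic zero with uniformizer $u$ and residue field $\kappa(y)$.
Its completion $\calO_k$ defines an arc.
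The image of $\Spec k$ is a regular, hence smooth, point of $Y_\Q$.
By (A), some generic arc is congruent to this one modulo $\fkm_k^2$.
\end{proof}

In particular, every closed point of a regular arithmetic scheme is the reduction of a generic arc.
Generic arcs also detect ramification.

\begin{lem}\label{lem:ram}
Let $X$ be a regular arithmetic scheme and $\theta\colon\Gamma\to G$ a surjection onto a profinite group.
If $\theta\gamma_\ast$ is unramified for every generic arc $\gamma$, then $\theta$ factors through $\pi_1(X)$.
\end{lem}

\begin{proof}
We may take $G$ finite.
Let $W$ be the normalization of $X$ in the corresponding Galois extension of $F$, and suppose that $W\to X$ is not \'etale.
By Zariski--Nagata purity, some prime divisor $D\subset W$ has a nontrivial inertia group $I$.
Put $Y=W/I$.
The singular loci of the normal schemes $W$ and $Y$ are closed of codimension at least two.
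So we can choose a closed point $w\in D$, with image $y\in Y$, such that $\calO_{W,w}$ and $\calO_{Y,y}$ are regular.

The group $I$ fixes $w$ and acts trivially on the finite field $\kappa(w)$.
Hence $w$ is the only point above $y$, the ring $\calO_{W,w}$ is finite over $\calO_{Y,y}$, and $\kappa(w)=\kappa(y)$.
The two rings differ because $I\neq1$, so by Nakayama's lemma
\[
\fkm_y/\fkm_y^2\longrightarrow\fkm_w/\fkm_w^2
\]
is not surjective.
Its source and target have the same dimension.
Thus some $u\in\fkm_y\setminus\fkm_y^2$ lies in $\fkm_w^2$.

By Lemma~\ref{lem:arc} there is a generic arc $\calO_{Y,y}\hookrightarrow\calO_k$ sending $u$ to a uniformizer.
Its image on $X$ is generic, so by hypothesis the embedding of the function field of $Y$ in $k$ extends to an embedding of the function field of $W$ in a finite unramified extension $k'/k$.
By integrality this gives a local homomorphism $\calO_{W,w}\to\calO_{k'}$.
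Then $u\in\fkm_{k'}^2$, although $u$ is a uniformizer of $k'$.
\end{proof}

We turn to dense families.
The next lemma is a classical argument for Hilbert irreducibility.

\begin{lem}\label{lem:inert}
Let $U$ be a nonempty open subscheme of a regular arithmetic scheme $X$, and $G$ a finite quotient of $\pi_1(U)$.
In a dense family of horizontal curves on $X$, the members for which $\Spec L$ maps to $U$ and $G_L\to G$ is surjective form a dense family.
\end{lem}

\begin{proof}
By the Chebotarev density theorem (Theorem~7 of \cite{Se1}), each conjugacy class of $G$ is the Frobenius class of a closed point $x\in U$.
For a suitable local field, the arcs with reduction $x$ form a nonempty open set.
Add one such set for each class to the given sets $\Omega_j$.
For a curve meeting all of them, the image of $G_L$ meets every conjugacy class of $G$.
By Jordan's lemma, no proper subgroup of a finite group does so.
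\end{proof}

\begin{prop}\label{prop:dense}
Let $K$ be a totally real field and $X$ a regular arithmetic scheme over $\calO_K[\ell^{-1}]$.
Assume that $X_K$ is geometrically irreducible and has a point at every real place.
\begin{enumerate}
\item[(i)] The totally real curves on $X$ are dense.
\item[(ii)] Assume also that $K$ is unramified at $\ell$ and that, for every $v\mid\ell$, $X_K$ has a point over a finite unramified extension of $K_v$. Then the totally real curves whose field $L$ is unramified at $\ell$ are dense.
\end{enumerate}
\end{prop}

\begin{proof}
Let the sets $\Omega_j\subset X(\calO_{k_j})$ be given, and fix a nonempty affine open $V\subset X_K$.
By (A), we may shrink $\Omega_j$ so that its arcs all induce the same embedding $K\hookrightarrow k_j$ and its image $\Omega_j'$ in $X(k_j)$ is an open subset of $V(k_j)$.
Then $k_j$ is a finite extension of $K_{v_j}$ for a place $v_j\nmid\ell$.

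The places $v_j$ need not be distinct, so we first enlarge $K$.
Let $N$ be a sufficiently large and divisible integer, and prescribe the following \'etale $K_v$-algebras of degree $N$:
\begin{itemize}
\item $\R^N$, if $v$ is real;
\item the unramified field extension of degree $N$, if $v\mid\ell$;
\item the product of all $k_j$ with $v_j=v$ and of copies of $K_v$, if $v$ is among the $v_j$.
\end{itemize}
Each is defined by a monic polynomial.
Weak approximation for the coefficients and Krasner's lemma give a $K$-algebra $K'$ with these completions.
It is a field by the second condition and totally real by the first, and it has distinct places $v_j'$ with $K'_{v_j'}=k_j$.

Apply Theorem~\ref{thm:MB} to $V_{K'}$, with the sets $\Omega_j'$ at the places $v_j'$ and the sets of all local points at the real places.
In case (ii), also use the sets of all local points at the places above $\ell$.
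These sets are nonempty by the hypotheses, the choice of $N$, and (A).
We obtain a totally real field $L$, unramified at $\ell$ in case (ii), a point $a\in V(L)$, and distinct places $w_j$ of $L$ such that $L_{w_j}=k_j$ and $a\in\Omega_j'$.

Thus $a$ extends to a point with values in $\calO_{L,w_j}=L\cap\calO_{k_j}$ that induces an arc in $\Omega_j$.
It also extends over a nonempty open $C_0\subset\Spec\calO_L$ not containing any $w_j$.
These extensions glue to the required curve $C_0\cup\{w_j\}_j\to X$.
\end{proof}

\section{Proof of Theorem~\ref{thm:glue}}\label{sec:glue}

Throughout this section, $X$ and the polynomial map $f$ satisfy the hypotheses of Theorem~\ref{thm:glue}.
Let $\calO$ be the ring of integers of $M$ and $\fkm$ its maximal ideal.
Put $A_n=\GL_r(\calO/\fkm^n)$, and write $P_h=\det(1-th)$ for a matrix $h$.
On a connected curve on which $f$ is lisse, the choice of a lattice realizes $f$ by a representation with values in $\GL_r(\calO)$.

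\begin{prop}\label{prop:trivial}
For every $n\geq 1$ there are a nonempty open $U\subset X$ and a finite quotient $G$ of $\pi_1(U)$ with the following property: if $\kappa$ is a finite field and $x\in U(\kappa)$ has trivial Frobenius in $G$, then $f_x\equiv(1-t)^r\pmod{\fkm^n}$.
\end{prop}

\begin{proof}
Take a horizontal curve $C\to X$ on which $f$ is lisse.
After replacing $C$ by a connected \'etale covering, we have $f\equiv(1-t)^r\pmod{\fkm^n}$ on $C$.
Shrinking $X$ and $C$, we may assume that $X$ is affine.

Let $\eta\in X(\overline{F})$ be the geometric generic point.
The irreducible components of $X\otimes_\Z\overline{F}$ are defined over $\overline{\Q}$ and permuted transitively by $G_\Q$.
So we can embed the function field of $C$ in $\overline{F}$ in such a way that the resulting point $a\in X(\overline{F})$ lies on the same component as $\eta$.
Any two points of an irreducible variety of positive dimension lie on an irreducible curve (the lemma in \S6 of \cite{Mu}).
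Normalizing, we get a smooth connected affine curve $Z$ over $\overline{F}$ and a morphism $Z\to X\otimes_\Z\overline{F}$ whose image contains $a$ and $\eta$.
(If the component is a point, take $Z=\A^1$.)

The group $\pi_1(Z)$ is topologically finitely generated, so it has only finitely many homomorphisms to $A_n$.
The intersection of their kernels defines a connected Galois covering $Z'\to Z$, whose group $Q$ satisfies
\begin{equation}\label{eq:hom}
\Hom(Q,A_n)=\Hom(\pi_1(Z),A_n).
\end{equation}
Lift $a$ and $\eta$ to points $a',\eta'\in Z'(\overline{F})$.

All these data are defined over a finite Galois extension of $F$, say with group $G$.
They therefore spread out over the corresponding \'etale $G$-covering $S$ of a small enough nonempty open $U\subset X$.
After shrinking $U$, the order of $A_n$ is invertible on $S$ and we have:
\begin{itemize}
\item a morphism $\calZ\to X$, where $\calZ$ is the complement of a divisor, finite \'etale over $S$, in a smooth projective $S$-curve;
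\item a $Q$-torsor $\calZ'\to\calZ$ such that $\calZ'\to S$ has geometrically connected fibers;
\item sections $a',\eta'\colon S\to\calZ'$ such that the map $S\to X$ induced by $a'$ factors through $C$, and the one induced by $\eta'$ is $S\to U\subset X$.
\end{itemize}

Let $x\in U(\kappa)$ have trivial Frobenius in $G$.
Then $x$ lifts to a point $s\in S(\kappa)$.
Let $p$ be the characteristic of $\kappa$.
The geometric fiber $\calZ_{\bar s}$ has the same genus and number of punctures as $Z$.
By Grothendieck's theorem (Corollaire~2.12 in Expos\'e~XIII of \cite{SGA1}), the fundamental groups of these two curves have isomorphic maximal prime-to-$p$ quotients.
Hence they have equally many homomorphisms to $A_n$.
Since $\pi_1(\calZ_{\bar s})$ surjects onto $Q$, it follows from \eqref{eq:hom} that every homomorphism $\pi_1(\calZ_{\bar s})\to A_n$ factors through $Q$.

By condition (ii), $f$ is given on $\calZ_s$ by a representation $\pi_1(\calZ_s)\to\GL_r(\calO)$.
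We have just shown that its reduction modulo $\fkm^n$ is trivial on $\pi_1(\calZ'_{\bar s})$.
On $\pi_1(\calZ'_s)$ this reduction therefore factors through $G_\kappa$, and so $f$ is constant modulo $\fkm^n$ on $\calZ'_s(\kappa)$.
In particular,
\[
f_x=f_{\eta'(s)}\equiv f_{a'(s)}\equiv(1-t)^r\pmod{\fkm^n}.\qedhere
\]
\end{proof}

The property in Proposition~\ref{prop:trivial} persists when $U$ is shrunk and $G$ is replaced by a larger quotient.
As $F$ is countable, we can choose pairs $(U_n,G_n)$ having this property for $n=1,2,\ldots$ such that $U_{n+1}\subset U_n$, the group $G_n$ is a quotient of $G_{n+1}$, and $\Gamma=\varprojlim G_n$.
Let $\theta_n\colon\Gamma\to G_n$ be the projection.

\begin{defn}
A subgroup $H\subset G_n\times A_n$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(a)] $H$ surjects onto $G_n$.
\item[(b)] If $(g,h)\in H$ and $g$ has trivial image in $G_m$, where $m\leq n$, then $P_h\equiv(1-t)^r\pmod{\fkm^m}$.
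\item[(c)] For every generic arc $\gamma\in X(\calO_k)$, there is an unramified homomorphism $\psi\colon G_k\to A_n$ such that $(\theta_n\gamma_\ast,\psi)$ maps $G_k$ into $H$ and $P_{\psi(\Frob)}\equiv f_{\bar\gamma}\pmod{\fkm^n}$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:adm}
For every $n$, the group $G_n\times A_n$ has an admissible subgroup.
\end{lem}

\begin{proof}
This group has finitely many subgroups.
For each one that violates (c), choose a generic arc at which it does so.
We obtain finitely many arcs $\gamma_j\in X(\calO_{k_j})$, and it is enough to check (c) at these.

By (B), $\gamma_j$ has an open neighborhood $\Omega_j$ whose arcs have reduction $\bar\gamma_j$, map $\Spec k_j$ into $U_n$, and induce homomorphisms $G_{k_j}\to G_n$ conjugate to $\theta_n\gamma_{j\ast}$.
By condition (i) and Lemma~\ref{lem:inert}, there are a horizontal curve $\varphi\colon C\to X$ on which $f$ is lisse and arcs $\delta_j\in C(\calO_{k_j})$ such that $\varphi\delta_j\in\Omega_j$ and $\varphi$ induces a surjection $\beta\colon G_L\to G_n$.
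Let $\sigma\colon G_L\to\pi_1(C)\to A_n$ be the reduction of a representation giving $f$ on $C$.
We claim that the image $H$ of $(\beta,\sigma)$ is admissible.

Condition (a) holds by construction.
By the Chebotarev density theorem, every $(g,h)\in H$ is the image of a Frobenius element at a closed point $c$ of $\varphi^{-1}(U_n)$.
If $x\in U_n(\kappa(c))$ is the image of $c$, then $g$ is a Frobenius element at $x$ and $P_h\equiv f_x\pmod{\fkm^n}$.
So (b) follows from the choice of $(U_m,G_m)$.

Finally, $\beta\delta_{j\ast}$ is conjugate to $\theta_n\gamma_{j\ast}$.
As $\beta$ is surjective, we can make them equal by conjugating $\delta_{j\ast}\colon G_{k_j}\to G_L$.
Then $\psi=\sigma\delta_{j\ast}$ satisfies (c) for $\gamma_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
The image in $G_n\times A_n$ of an admissible subgroup of $G_{n+1}\times A_{n+1}$ is admissible.
An inverse limit of nonempty finite sets is nonempty, so by Lemma~\ref{lem:adm} there are admissible subgroups $H_n$ such that $H_{n+1}$ maps onto $H_n$ for all $n$.
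Put
\[
H=\varprojlim H_n\subset\Gamma\times\GL_r(\calO).
\]
By (a) and compactness, $H\to\Gamma$ is surjective. Let $N$ be its kernel.
By (b), $P_h=(1-t)^r$ for every $(1,h)\in N$.

Let $\rho'$ be the semisimplification of the second projection $H\to\GL_r(M)$.
Its restriction to the normal subgroup $N$ is semisimple by Clifford's theorem and has constant trace $r$, so it is trivial.
Thus $\rho'$ is a continuous representation of $H/N=\Gamma$.
For $(g,h)\in H$ we have $P_{\rho'(g)}=P_h$, and $\rho'(g)=1$ if $h=1$.

Let $\gamma\in X(\calO_k)$ be a generic arc.
If $\tau\in G_k$ lies in the inertia group, then $(\gamma_\ast\tau,1)\in H$ by (c).
Hence $\rho'\gamma_\ast$ is unramified, and Lemma~\ref{lem:ram} shows that $\rho'$ factors through $\pi_1(X)$.
If $\tau$ is a Frobenius element, then (c) and compactness give $(\gamma_\ast\tau,h)\in H$ with $P_h=f_{\bar\gamma}$.
So the Frobenius polynomial of $\rho'$ at $\bar\gamma$ is $f_{\bar\gamma}$.
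By Lemma~\ref{lem:arc}, every closed point of $X$ is of the form $\bar\gamma$.
\end{proof}

\section{Proofs of the theorems on companions}\label{sec:main}

Fix a prime $\lambda'$ of $E$, of residue characteristic $\ell'$, and an isomorphism of fields $\iota\colon\overline{E}_\lambda\to\overline{E}_{\lambda'}$ over $E$.
Let $\omega$ denote the mod $\ell$ cyclotomic character.
We begin by stating the two inputs in dimension one.

\begin{thm}[Lafforgue; Th\'eor\`eme~VII.6 of \cite{La}, see Remark~1.2 of \cite{Dr}]\label{thm:Laf}
On a smooth curve over a finite field of characteristic different from $\ell$ and $\ell'$, consider a lisse $\overline{E}_\lambda$-sheaf whose Frobenius polynomials lie in $E[t]$ and have $\lambda'$-adic units as roots.
Then some lisse $\overline{E}_{\lambda'}$-sheaf has the same Frobenius polynomials.
\end{thm}

Let $L$ be a number field and $\sigma\colon G_L\to\GL_r(\overline{E}_\lambda)$ a representation.
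We say that $\sigma$ satisfies (PD) if it is potentially diagonalizable at all places above $\ell$, in the sense of Section~1.4 of \cite{BLGGT}, and has distinct $\tau$-Hodge--Tate numbers for every $\tau\colon L\hookrightarrow\overline{E}_\lambda$.
We use two properties of this condition.
It holds for $\sigma$ if and only if it holds for the restriction of $\sigma$ to a given open subgroup.
It also holds if $L$ is unramified at $\ell$ and $\sigma$ is crystalline above $\ell$ with distinct $\tau$-Hodge--Tate numbers in $[0,\ell-2]$ (Lemma~1.4.3 of \cite{BLGGT}).

CM fields are taken to be imaginary, and $L^+$ denotes the maximal totally real subfield of $L$.
For $L$ a CM field, $\sigma$ is \emph{totally odd and polarizable} (Section~2.1 of \cite{BLGGT}) if there are a complex conjugation $c\in G_{L^+}$, a character $\mu$ of $G_{L^+}$ equal to $-1$ on all complex conjugations, and a nondegenerate symmetric pairing such that
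\begin{equation}\label{eq:pol}
\langle\sigma(g)x,\sigma(cgc)y\rangle=\mu(g)\langle x,y\rangle\qquad(g\in G_L).
\end{equation}

\begin{thm}[Theorems~C and~5.5.1 of \cite{BLGGT}]\label{thm:BLGGT}
Suppose that $\ell\geq2(r+1)$, that $\sigma$ is unramified almost everywhere and satisfies \emph{(PD)}, and that $\overline{\sigma}$ is irreducible on $G_{L(\zeta_\ell)}$.
Suppose also that either
\begin{itemize}
\item $L$ is totally real, and $\sigma$ is symplectic with totally odd multiplier or orthogonal with totally even multiplier; or
\item $L$ is CM, $\zeta_\ell\notin L$, and $\sigma$ is totally odd and polarizable.
\end{itemize}
Then $\sigma$ belongs to a strictly compatible system.
In particular, there is a representation $\sigma'\colon G_L\to\GL_r(\overline{E}_{\lambda'})$ with $\WD(\sigma'|_{G_{L_w}})\cong\iota\WD(\sigma|_{G_{L_w}})$ for every finite place $w\nmid\ell\ell'$.
\end{thm}

Here $\WD$ is the Frobenius-semisimplified Weil--Deligne representation.
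Thus if $\sigma$ is unramified at such a place, so is $\sigma'$, and their Frobenius polynomials correspond under $\iota$.

The following statement covers both totally real cases.

\begin{thm}\label{thm:real}
Let $K$ be a totally real field and $X$ a regular arithmetic scheme over $\calO_K[\ell^{-1}]$ with $X_K$ geometrically irreducible.
Let $\calE$ satisfy conditions \emph{(i)} and \emph{(iii)--(v)} of Theorem~\ref{thm:main}.
Assume that the pullback of $\rho$ satisfies \emph{(PD)} for every member of a dense family of totally real curves.
Then $\calE$ has companions.
\end{thm}

\begin{proof}
The hypotheses pass to nonempty open subschemes, so we may assume that $\ell'$ is invertible on $X$.
Let $f_x\in E[t]$ be the Frobenius polynomials of $\calE$.

Let $\calC$ consist of the members of the given family for which $G_L$ and $\pi_1(X)$ have the same image under $(\overline{\rho},\omega)$.
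It is dense by Lemma~\ref{lem:inert}.
For a member of $\calC$, the groups $G_{L(\zeta_\ell)}$ and $\pi_1(X[\zeta_\ell])$ have the same image under $\overline{\rho}$.
By (iii)--(v), Theorem~\ref{thm:BLGGT} therefore applies to the pullback of $\rho$.
So $f$ comes from a lisse $\overline{E}_{\lambda'}$-sheaf on each member of $\calC$.

By density, every closed point $x$ lies on a member of $\calC$.
Since the elements of a compact subgroup of $\GL_r(\overline{E}_{\lambda'})$ have unit eigenvalues, the roots of $f_x$ are $\lambda'$-adic units.
By Theorem~\ref{thm:Laf}, $f$ also comes from a lisse $\overline{E}_{\lambda'}$-sheaf on every smooth affine curve over a finite field mapping to $X$.

It remains to find a common field of coefficients (compare Lemma~2.7 of \cite{Dr}).
Let $M$ be the compositum of the finitely many extensions of $E_{\lambda'}$ of degree at most $r$.
Each representation obtained above may be taken semisimple, and its character has values in $E_{\lambda'}$ by the Chebotarev density theorem.
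Consider an irreducible constituent of dimension $d$, whose character generates an extension $E'/E_{\lambda'}$.
Its Galois conjugates are also constituents, so $d[E':E_{\lambda'}]\leq r$.
Its image spans a central simple $E'$-algebra of degree $d$, which splits over an extension of $E'$ of degree at most $d$.
Hence the constituent is defined over $M$.
Theorem~\ref{thm:glue} now gives a lisse $M$-sheaf on $X$ with Frobenius polynomials $f_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Hensel's lemma and (A), the smooth extension of $X$ gives a point of $X_K$ over a finite unramified extension of $K_v$ for every $v\mid\ell$.
By Proposition~\ref{prop:dense}~(ii), the totally real curves whose field is unramified at $\ell$ are dense.
On each of them, assumption (ii) implies (PD).
So Theorem~\ref{thm:real} applies.
\end{proof}

\begin{rem}\label{rem:pd}
Theorem~4.1 of \cite{Sh} drops the conditions on $K$ and $X$ above $\ell$, and replaces (ii) by the requirement that $\alpha^\ast\rho$ satisfy (PD) for every totally real point $\alpha$.
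It follows from Theorem~\ref{thm:real} and Proposition~\ref{prop:dense}~(i).
\end{rem}

We finish with the CM case, on which nothing above depends.
A variety over a CM field has a point over a CM extension only if its complex conjugate does.
So CM curves cannot approximate an arc over $k$ when the conjugate variety has no $k$-point, and we make no claim about the CM approximation and gluing statements of \cite{Sh} (Theorems~2.11 and~3.14 there).
No gluing is needed, however: the hypotheses force $\rho$ to be a finite order twist of a representation of $G_K$.

\begin{thm}\label{thm:CM}
Let $K$ be a CM field with $\zeta_\ell\notin K$, and $X$ a regular arithmetic scheme over $\calO_K[\ell^{-1}]$ with $X_K$ geometrically irreducible.
Let $\calE$ satisfy conditions \emph{(i)}, \emph{(iv)}, and \emph{(v)} of Theorem~\ref{thm:main}.
Assume that $\alpha^\ast\rho$ satisfies \emph{(PD)} and is totally odd and polarizable whenever $L$ is a CM field with $\zeta_\ell\notin L$ and $\alpha\in X(L)$.
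Then $\calE$ has companions.
\end{thm}

\begin{proof}
Take a nonempty affine open $V\subset X_K$ and put $Y=\Res_{K/K^+}V$.
Then $Y_K$ is the product of $V$ and its complex conjugate, so $Y$ is smooth and geometrically irreducible.
At each real place, $Y(\R)=V(\C)$ is nonempty.
The group $\Pi=\pi_1(Y_K)$ has index two in $\Pi^+=\pi_1(Y)$.
We view representations of $\pi_1(V)$ as representations of $\Pi$ through the first projection.

Let $R=(\Ind_\Pi^{\Pi^+}\rho,\omega)$.
Its image is a compact $\ell$-adic Lie group, so it has a finite quotient onto which no proper closed subgroup surjects (\S10.6 of \cite{Se3}).
Apply Proposition~\ref{prop:dense}~(i) and Lemma~\ref{lem:inert} to this quotient and a smooth model of $Y$.
We get a point of $Y$ over a totally real field $L^+$ such that $R(G_{L^+})=R(\Pi^+)$.
It corresponds to a point $\alpha\in V(L)$ with $L=L^+K$.
As $\ker R\subset\Pi$, we have $R(G_L)=R(\Pi)$, and in particular $\zeta_\ell\notin L$.
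So $\alpha^\ast\rho$ satisfies \eqref{eq:pol} for some $c$, $\mu$, and pairing.
That identity shows that $\mu$ factors through $R(G_{L^+})$.
Hence $\mu$ becomes a character of $\Pi^+$, and \eqref{eq:pol} holds for $\rho$ and all $g\in\Pi$.

The representation $g\mapsto\rho(cgc)$ of $\Pi$ factors through the second projection of $Y_K$.
Restricting \eqref{eq:pol} to a geometric fiber of this projection, we find that $\Delta=\pi_1(V_{\overline{K}})$ acts through $\rho$ by scalars.
The resulting character of $\Delta$ is invariant under $G_K$.
It has finite order, because its $r$-th power is $\det\rho|_\Delta$ and $\Delta$ has finite image in $\pi_1(V)^{\mathrm{ab}}$ (Theorem~1 of \cite{KL}).
Tate's theorem that $H^2(G_K,\Q/\Z)=0$ (\S6 of \cite{Se2}) and the inflation--restriction sequence extend it to a finite order character $\chi$ of $\pi_1(V)$.
Thus $\rho=\rho_0\otimes\chi$ on $\pi_1(V)$, where $\rho_0$ is a representation of $G_K$ over $\overline{E}_\lambda$.

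We check that Theorem~\ref{thm:BLGGT} applies to $\rho_0$.
It agrees with $\alpha^\ast\rho$ on an open subgroup of $G_L$, so it is unramified almost everywhere and satisfies (PD).
Its reduction is irreducible on $G_{K(\zeta_\ell)}$ by (iv).
The transfer $\Ver\colon\Pi^+\to\Pi^{\mathrm{ab}}$ sends $g\in\Pi$ to $g\cdot cgc$ and $g\notin\Pi$ to $g^2$.
Hence $\rho_0$ satisfies \eqref{eq:pol} on $\Pi$ with multiplier $\mu_0=\mu\cdot(\chi\circ\Ver)^{-1}$.
This identity forces $\mu_0$ to factor through $G_{K^+}$.
Moreover $\mu_0=\mu=-1$ on the complex conjugations of $G_{L^+}$, so $\mu_0=-1$ on those of $G_{K^+}$.

Let $\rho_0'$ be given by Theorem~\ref{thm:BLGGT}, and consider the representation $\rho'=\rho_0'\otimes\iota\chi$ of $\Gamma$.
The functor $\WD$ commutes with restriction to open subgroups and with finite order twists.
So for every generic arc $\gamma$ on $X[\ell'^{-1}]$ we have $\WD(\rho'\gamma_\ast)\cong\iota\WD(\rho\gamma_\ast)$.
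Thus $\rho'\gamma_\ast$ is unramified and has the same Frobenius polynomial as $\rho\gamma_\ast$.
By Lemmas~\ref{lem:ram} and~\ref{lem:arc}, $\rho'$ defines the required sheaf on $X[\ell'^{-1}]$.
\end{proof}

\end{document}
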